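\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\HN}{\mathcal{H}_N(\Omega)}
\newcommand{\SN}{\mathcal{S}_N(\Omega)}
\newcommand{\MKs}{{\rm MK}_{\rm sym}}
\newcommand{\MKc}{{\rm MK}_{\rm cyc}}
\newcommand{\DKs}{{\rm DK}_{\rm sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Polar decompositions of vector fields via symmetric transport:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $N\geq 2$ and bounded vector fields $u_1,\dots,u_{N-1}$ on a bounded domain, a theorem of Ghoussoub and Moameni asserts that the associated symmetric Monge-Kantorovich problem is solved by a measure preserving $N$-involution, along which the fields are partial subgradients of a concave-convex Hamiltonian. We show that this theorem is false as stated: for every $N$ the involution may fail to exist, already for a piecewise affine function on an interval. We then give a short proof of a corrected statement. The duality formula holds in full generality, and the decomposition holds along every optimal plan, with a Hamiltonian obtained from a Kantorovich potential by one explicit formula. The optimal plan is unique and comes from an $N$-involution both for generic fields and under the twist condition of Ghoussoub and Moameni.
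\end{abstract}

\section{Introduction}

Given a bounded domain $\Omega$ in $\R^d$, an absolutely continuous probability measure $\mu$ on $\Omega$ and an integer $N\geq 2$, a symmetric Monge-Kantorovich problem asks for the largest integral of a cost against a \emph{plan}. By a plan we mean a probability measure on $\Omega^N$ with marginals $\mu$ that is invariant under the shift
\[
\sigma(x_0,x_1,\dots,x_{N-1})=(x_1,\dots,x_{N-1},x_0).
\]
Indices are taken modulo $N$. We also write $\x=(x,y)$, where $x=x_0$ and $y=(x_1,\dots,x_{N-1})$. The cost considered here comes from a family $u=(u_1,\dots,u_{N-1})$ of bounded Borel vector fields $u_i:\Omega\to\R^d$:
\[
c(x,y)=\langle u(x),y\rangle=\sum_{i=1}^{N-1}\langle u_i(x_0),x_i\rangle .
\]

Let $\SN$ be the set of $\mu$-preserving Borel maps $S:\Omega\to\Omega$ with $S^N=I$ a.e. Each such \emph{$N$-involution} gives a plan $\pi_S=(I,S,\dots,S^{N-1})_\#\mu$. For a function $H$ of $N$ points, set
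\[
MH=\frac1N\sum_{k=0}^{N-1}H\circ\sigma^k
\qquad\hbox{and}\qquad
\ell_H(x)=\sup_{y\in\Omega^{N-1}}\{\langle u(x),y\rangle-H(x,y)\}.
\]
We call $H$ \emph{antisymmetric} if $MH=0$ and \emph{sub-antisymmetric} if $MH\leq0$, and we let $\HN$ be the class of continuous antisymmetric functions on $\Omega^N$. The three problems of interest are
\begin{align*}
\MKs&=\sup\Big\{\int c\,d\pi;\ \pi \hbox{ a plan}\Big\},\\
\DKs&=\inf\Big\{\int \ell_H\,d\mu;\ H\in\HN\Big\},\\
\MKc&=\sup\Big\{\int c\,d\pi_S;\ S\in\SN\Big\}.
\end{align*}
A \emph{concave-convex} function will be a finite function on $\R^d\times\R^{d(N-1)}$ that is concave in $x$ and convex in $y$. We write $\partial_xH$ for its superdifferential in $x$ and $\partial_yH$ for its subdifferential in $y$. Unless another measure is named, ``a.e.'' refers to $\mu$.

Ghoussoub and Moameni used these problems to formulate an analogue of Brenier's polar factorization \cite{Br}, first for $N=2$ in \cite{GM1} and then for all $N$ in \cite{GM2}. Their uniqueness statement involves the following twist condition.
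\begin{itemize}
\item[(T)] There is a set $\Omega_0$ of full measure, at each point of which $u$ is approximately differentiable, such that for $x,x_1,\dots,x_{N-1}\in\Omega_0$ the point $x_1$ is determined by $x$ and the vector
\begin{equation}\label{twist}
\sum_{i=1}^{N-1}\big(Du_i(x)^{T}x_i+u_i(x_{N-i})\big).
\end{equation}
\end{itemize}
In \cite{GM2} this is expressed as the absence of critical points for a function whose gradient is the difference of two vectors (\ref{twist}), and it is used for $u\in W^{1,1}_{loc}$ (see Proposition 5.1 there). That hypothesis implies (T). In our notation, the main result \cite[Theorem 1.6]{GM2} reads as follows.

\begin{claim}[Ghoussoub-Moameni]\label{claim}
Suppose that $\partial\Omega$ is Lebesgue negligible. Then:
\begin{enumerate}
\item $\MKs=\DKs=\MKc$.
\item Some $S\in\SN$ attains $\MKc$.
\item For this $S$, there is a concave-convex $H$, sub-antisymmetric on $\Omega^N$ and zero on the diagonal of $\Omega^N$, with
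\begin{equation}\label{incl}
u(x)\in\partial_yH(x,Sx,\dots,S^{N-1}x)\quad\hbox{a.e.}
\end{equation}
If $u\in W^{1,1}_{loc}$, or if $S$ is differentiable a.e., then some $H\in\HN$ satisfies
\begin{equation}\label{grad}
u(x)=\nabla_yH(x,Sx,\dots,S^{N-1}x)\quad\hbox{a.e.}
\end{equation}
\item Under the twist condition, exactly one $S\in\SN$ satisfies (\ref{grad}) for some concave-convex $H$ that is sub-antisymmetric on $\Omega^N$ and zero on its diagonal.
\end{enumerate}
\end{claim}

Our aim is a short proof. The statement cannot be proved at full strength, however, because parts 2, 3 and 4 are false as they stand. Recall that a field is \emph{non-degenerate} if preimages of Lebesgue null sets are null.

\begin{theorem}\label{counter}
\begin{enumerate}
\item[(a)] For all $N\geq2$ and $d\geq1$, there are a box $\Omega$, with normalized Lebesgue measure, and a Lipschitz field $u_1$ such that $\MKc$ is not attained for $u=(u_1,0,\dots,0)$. For $N=2$ and $d=1$, the field can also be taken non-degenerate.
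\item[(b)] For $N=3$ and $d=2$, there are $\Omega$, $\mu$ and $u$ for which $S=I$ is the only maximizer of $\MKc$, while no $H$ has the properties required in the first sentence of part 3 of Claim \ref{claim}.
\item[(c)] For $N=2$ and $u(x)=x$, the twist condition holds, yet every $S\in\mathcal{S}_2(\Omega)$ has the property in part 4 of Claim \ref{claim}.
\end{enumerate}
\end{theorem}

The essential point is (a), which is easy to see for $N=2$. On $\Omega=(-1,1)$, let $u$ be the tent of height one over $(-1,0)$, extended by zero. An optimal $S$ must send the points where $u$ is largest furthest to the right. This forces $S=u$ on $(-1,0)$, so that $S$ is two-to-one there and cannot be an involution.

In general one must therefore allow plans in the decomposition. In view of (b) and (c), we also replace the condition on the diagonal by a normalization along the plan. This normalization is automatic for antisymmetric Hamiltonians.

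\begin{definition}
Let $\pi$ be a plan, and let $G$ be concave-convex and sub-antisymmetric on $\Omega^N$. Say that $(G,\pi)$ \emph{represents} $u$ if
\[
\int G\,d\pi=0\qquad\hbox{and}\qquad u(x)\in\partial_yG(x,y)\ \hbox{ for $\pi$-a.e. }(x,y).
\]
\end{definition}

Here is the corrected theorem, numbered as in Claim \ref{claim}. Nothing is assumed about $\partial\Omega$.

\begin{theorem}\label{main}
Let $u_1,\dots,u_{N-1}$ be bounded Borel vector fields on $\Omega$.
\begin{enumerate}
\item $\MKs=\DKs=\MKc$, and the first two are attained.
\item Fix $u_2,\dots,u_{N-1}$. For all $u_1$ in a dense $G_\delta$ subset of $L^\infty(\mu;\R^d)$, the optimal plan is unique and equals $\pi_S$ for some $S\in\SN$.
\item There is a globally Lipschitz concave-convex $H$, sub-antisymmetric on all of $\R^{dN}$, such that for every plan $\pi$,
\[
\pi\hbox{ is optimal}\iff (H,\pi)\hbox{ represents }u\iff\hbox{some }(G,\pi)\hbox{ represents }u.
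\]
In particular, (\ref{incl}) holds for every $S$ that attains $\MKc$. If moreover $u$ is approximately differentiable a.e. (for instance if $u\in W^{1,1}_{loc}$), or if $S$ is differentiable a.e., then (\ref{grad}) holds both for $H$ and for $\bar H=H-MH\in\HN$. When $N=2$, one can take $H$ antisymmetric, hence zero on the diagonal.
\item Under (T), the optimal plan is unique and equals $\pi_S$ for some $S\in\SN$. This $S$ satisfies (\ref{grad}) for both $H$ and $\bar H$, and it is the only $N$-involution for which some $(G,\pi_S)$ represents $u$.
\end{enumerate}
\end{theorem}

The argument of \cite{GM2} minimizes over Hamiltonians. It regularizes them by a chain of restricted Legendre transforms, and then seeks $S$ through a Yosida approximation and a first variation. We need none of these steps. Starting from a Kantorovich potential $\varphi$, we set
\begin{equation}\label{H}
H(x,y)=\sup_Z\Big\{\E\big[\langle u(Z),y\rangle-\varphi(Z)\big]-R\,|x-\E Z|\Big\},\qquad R=\sum_{i=1}^{N-1}\sup_\Omega|u_i|,
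\end{equation}
where $Z$ ranges over random variables with finitely many values in $\Omega$. Sub-antisymmetry follows by taking $N$ such variables to be independent. Note that (\ref{H}) does not involve $x_i$ when $u_i\equiv0$, so that a single vector field has a Hamiltonian of two variables.

Several of the ideas come from earlier work. The closest is that of Galichon and Ghoussoub \cite{GG}, who take the concave envelope in the first variable when the fields are jointly monotone, in which case $\varphi(x)=\sum_i\langle u_i(x),x\rangle$. Formula (\ref{H}) is their envelope for a general potential, with a penalty that makes it globally Lipschitz. Working on the graph of $u$ is suggested in \cite{GM1} and by Ghoussoub and Maurey \cite{GMa}. The equality $\MKs=\MKc$ for continuous costs is due to Colombo and Di Marino \cite{CD}. For $N=2$ and upper semi-continuous costs, a decomposition along an optimal plan appears in a later paper of Ghoussoub and Moameni \cite{GM3}. Douglas \cite{Do} made the analogous passage from maps to plans for Brenier's factorization. Part 2 adapts the nearest point arguments of Stechkin \cite{St} and Edelstein \cite{Ed}, and part 4 uses the usual first order condition, as does \cite{GM2}.

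Finally, Gerolin, Kausamo and Rajala \cite{GKR} constructed an absolutely continuous $\mu$ for which the three-marginal repulsive harmonic cost has no optimal map. Their problem is equivalent to the case $N=3$, $u_1(x)=u_2(x)=-x$. Their example therefore already contradicts part 2 of Claim \ref{claim} for $N=3$, although we have not seen this consequence recorded.

Theorem \ref{main} is proved in sections 2 to 5 and the appendix. Section 6 contains the counterexamples, whose proofs do not depend on the other sections. Besides basic functional analysis and measure theory, we use only the following textbook facts.
\begin{itemize}
\item[(F1)] A Borel subset of $\R^d$ carrying an atomless measure of mass $m\in(0,\infty)$ is isomorphic, modulo null sets, to $[0,m]$ with Lebesgue measure \cite[Theorem 17.41]{Ke}.
\item[(F2)] A concave-convex function $H$ is continuous, and it is differentiable wherever $\partial_xH$ and $\partial_yH$ are both singletons \cite[Theorems 35.1 and 35.8]{Ro}.
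\item[(F3)] A map $f$ is \emph{approximately} continuous (resp., differentiable) at $x$ if it is so along some set of Lebesgue density one at $x$. A measurable $f$ is approximately continuous Lebesgue-a.e. It is approximately differentiable at Lebesgue-a.e. $x$ at which $|f(x')-f(x)|=O(|x'-x|)$ along such a set \cite[2.9.13 and 3.1.8]{Fe}. A map in $W^{1,1}_{loc}$ is approximately differentiable Lebesgue-a.e., with its weak derivative as differential \cite[Section 6.1.3]{EG}.
\end{itemize}

\section{The Kantorovich problem on the graph of $u$}

We begin with the easy half of the duality.

\begin{lemma}\label{weak}
If $G$ is continuous and sub-antisymmetric on $\Omega^N$, then $\MKs\leq\int\ell_G\,d\mu$.
\end{lemma}

\begin{proof}
The function $\ell_G$ is Borel, since the supremum can be taken over a countable dense set. Averaging $c(\x)-G(\x)\leq\ell_G(x_0)$ over the shifts gives $Mc(\x)\leq\frac1N\sum_k\ell_G(x_k)$. On the diagonal, this shows that $\ell_G$ is bounded below. Now integrate against a plan.
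\end{proof}

Next comes the standard Hahn-Banach proof of Kantorovich duality. We carry it out on the closure $K$ of the graph of $u$, where the cost becomes a polynomial.

\begin{proposition}\label{potential}
There exist a plan $\pi_0$ and a Lipschitz function $\psi$ on $K$ such that the functions
\[
\varphi(x)=\psi(x,u(x))\qquad\hbox{and}\qquad h(x,y)=\langle u(x),y\rangle-\varphi(x)
\]
satisfy $Mh\leq0$ on $\Omega^N$ and $\int\varphi\,d\mu=\int c\,d\pi_0$.
\end{proposition}

\begin{proof}
Let $\nu=(I,u)_\#\mu$. For $\z=(z_k)\in K^N$ with $z_k=(x_k,p_k)$, put $\hat c(\z)=\langle p_0,(x_1,\dots,x_{N-1})\rangle$. For $f\in C(K^N)$, set
\[
P(f)=\inf\Big\{\int\psi\,d\nu;\ \psi\in C(K),\ \ Mf(\z)\leq\frac1N\sum_k\psi(z_k)\hbox{ on }K^N\Big\}.
\]
Restricting to the diagonal, and testing with constants, gives $\min f\leq P(f)\leq\max f$. Since $P$ is sublinear, there is a linear functional $\Lambda\leq P$ with $\Lambda(\hat c)=P(\hat c)$. For $f\in C(K^N)$ and $\psi\in C(K)$ we have
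\[
P(f)\leq\max f,\qquad P\big(\pm(f-f\circ\sigma)\big)=0,\qquad P\big(\pm\psi(z_0)\big)\leq\pm\int\psi\,d\nu .
\]
These show in turn that $\Lambda$ is a probability measure, that it is $\sigma$-invariant, and that its marginals are $\nu$. Hence $x_k\in\Omega$ and $p_k=u(x_k)$ for $\Lambda$-a.e. $\z$. The law $\pi_0$ of $(x_0,\dots,x_{N-1})$ under $\Lambda$ is thus a plan with $\int c\,d\pi_0=P(\hat c)$.

It remains to see that the infimum $P(\hat c)$ is attained by a Lipschitz function. Choose $\lambda$ so that $|M\hat c(\z)-M\hat c(\z')|\leq\frac\lambda N\sum_k|z_k-z_k'|$ on $K^N$. If $\psi$ is admissible for $\hat c$, then so is the smaller, $\lambda$-Lipschitz function $z\mapsto\min_{z'\in K}\{\psi(z')+\lambda|z-z'|\}$. There is therefore a $\lambda$-Lipschitz minimizing sequence. It is uniformly bounded because its integrals converge, and the Arzel\`a-Ascoli theorem provides a minimizer.
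\end{proof}

Every plan satisfies $\int c\,d\pi=\int\varphi\,d\mu+\int Mh\,d\pi$. Consequently $\pi_0$ is optimal, $\MKs=\int\varphi\,d\mu$, and every optimal plan is concentrated on the $\sigma$-invariant set
\[
\Gamma=\{\x\in\Omega^N;\ Mh(\x)=0\}.
\]

\begin{proposition}\label{dense}
$\MKc=\MKs$.
\end{proposition}

\begin{proof}
Clearly $\MKc\leq\MKs$. Let $\pi$ be a plan and $\varepsilon>0$. Since $(x,u(x))$ is bounded, there is a Borel partition $A_1,\dots,A_n$ of $\Omega$ such that $c$ oscillates by at most $\varepsilon$ on each box $A_w=A_{w_0}\times\dots\times A_{w_{N-1}}$, $w\in\{1,\dots,n\}^N$. The numbers $m_w=\pi(A_w)$ satisfy
\[
m_{\sigma w}=m_w\qquad\hbox{and}\qquad\sum_{w;\,w_0=a}m_w=\mu(A_a).
\]
As $\mu$ has no atoms, we can partition $\Omega$ into Borel sets $B_w\subset A_{w_0}$ with $\mu(B_w)=m_w$. When $m_w>0$, use (F1) to choose an isomorphism $\theta_w:[0,m_w]\to B_w$, and set $S=\theta_{\sigma w}\circ\theta_w^{-1}$ on $B_w$. Then $S$ preserves $\mu$, and $S^k=\theta_{\sigma^kw}\circ\theta_w^{-1}$ maps $B_w$ into $A_{w_k}$, up to null sets. Thus $S\in\SN$ and $\pi_S(A_w)=m_w$ for every $w$, which gives $|\int c\,d\pi_S-\int c\,d\pi|\leq\varepsilon$.
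\end{proof}

\section{Concavification in the first variable}

The function $h$ is sub-antisymmetric and affine in $y$, but only measurable in $x$. Formula (\ref{H}), that is $H(x,y)=\sup_Z\{\E h(Z,y)-R|x-\E Z|\}$, supplies the missing regularity.

\begin{proposition}\label{ham}
The function $H$ has the following properties:
\begin{enumerate}
\item It is concave-convex and globally Lipschitz.
\item $H\geq h$ on $\Omega\times\R^{d(N-1)}$.
\item $MH\leq0$ on $\R^{dN}$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) The supremum is finite because $u$ and $\varphi$ are bounded. The expression in braces is affine in $y$, and $R$-Lipschitz in each of $x$ and $y$. Hence $H$ is Lipschitz, and convex in $y$. The expression is also jointly concave in $x$ and the law of $Z$. Since these laws form a convex set, $H$ is concave in $x$.

2) Take $Z\equiv x$.

3) Fix $\x\in\R^{dN}$ and admissible $Z_0,\dots,Z_{N-1}$. Only their laws matter, so we may take them independent. Then
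\begin{align*}
\sum_k\E h(Z_k,x_{k+1},\dots,x_{k+N-1})
&=N\,\E\,Mh(Z_0,\dots,Z_{N-1})+\sum_k\sum_{i=1}^{N-1}\big\langle\E u_i(Z_k),\,x_{k+i}-\E Z_{k+i}\big\rangle\\
&\leq R\sum_k|x_k-\E Z_k|.
\end{align*}
Move the last sum to the left and take the supremum over each $Z_k$.
\end{proof}

When $N=2$, the antisymmetric function $\bar H(x,y)=\frac12\big(H(x,y)-H(y,x)\big)\geq H(x,y)$ has the same three properties. We use nothing else about $H$, so in that case $H$ may be replaced by $\bar H$.

\section{Proof of Theorem \ref{main}: Duality and representation}

\noindent\textbf{Proof of part 1.} The function $\bar H=H-MH$ belongs to $\HN$. It satisfies $\bar H\geq H\geq h$, which gives $\ell_{\bar H}\leq\varphi$. By Lemma \ref{weak},
\[
\MKs\leq\DKs\leq\int\ell_{\bar H}\,d\mu\leq\int\varphi\,d\mu=\MKs .
\]
So $\MKs=\DKs$, and these are attained at $\pi_0$ and $\bar H$. Proposition \ref{dense} gives the remaining equality. \hfill$\square$

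\medskip
\noindent\textbf{Proof of part 3.} On $\Gamma$ we have $0=Mh\leq MH\leq0$. Since $H\circ\sigma^k\geq h\circ\sigma^k$ for each $k$, it follows that $H=h$ on $\Gamma$. For $(x,y)\in\Gamma$, the affine function $h(x,\cdot)$ therefore touches $H(x,\cdot)$ from below at $y$. Thus
\begin{equation}\label{contact}
MH(x,y)=0\quad\hbox{and}\quad u(x)\in\partial_yH(x,y)\qquad\hbox{for all }(x,y)\in\Gamma .
\end{equation}
An optimal plan $\pi$ is concentrated on $\Gamma$, and $\int H\,d\pi=\int MH\,d\pi=0$. Hence $(H,\pi)$ represents $u$.

Conversely, suppose that $(G,\pi)$ represents $u$. Then $\ell_G(x)=c(x,y)-G(x,y)$ holds $\pi$-a.e., so $\int c\,d\pi=\int\ell_G\,d\mu$. By Lemma \ref{weak}, $\pi$ is optimal.

Now let $S$ attain $\MKc$. By part 1 the plan $\pi_S$ is optimal, which gives (\ref{incl}). Under either regularity assumption, Proposition \ref{diff} in the appendix shows that $H$ is differentiable $\pi_S$-a.e., and (\ref{grad}) follows. By the invariance of $\pi_S$, the function $MH$ is also differentiable $\pi_S$-a.e. Its gradient vanishes $\pi_S$-a.e. because $MH$ attains its maximum on $\Gamma$. So (\ref{grad}) holds for $\bar H$ as well. \hfill$\square$

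\section{Proof of Theorem \ref{main}: Existence and uniqueness of the involution}

Both remaining parts rest on the following observation.

\begin{lemma}\label{graph}
Suppose that for each optimal plan $\pi$ there is a Borel map $S$ with $x_1=Sx_0$ $\pi$-a.e. Then the optimal plan is unique and equals $\pi_S$, with $S\in\SN$.
\end{lemma}

\begin{proof}
By invariance, $x_{k+1}=Sx_k$ holds $\pi$-a.e. for every $k$ modulo $N$. Hence $x_k=S^kx_0$ and $S^Nx_0=x_0$, while $S$ preserves $\mu$ because $x_1$ has law $\mu$. So $S\in\SN$ and $\pi=\pi_S$. If $\pi_S$ and $\pi_{S'}$ are optimal, then so is their average, which must be some $\pi_{S''}$. This forces $S=S''=S'$ a.e.
\end{proof}

\noindent\textbf{Proof of part 2.} Write $J_w(\pi)=\int c\,d\pi$ when $u_1=w$. Call $\pi$ \emph{$\eta$-optimal for $w$} if $J_w(\pi)\geq\max J_w-\eta$. Let $U_n$ be the set of $w\in L^\infty(\mu;\R^d)$ for which there exist $\eta>0$ and $S\in\SN$ such that
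\[
D_S(\pi):=\int|x_1-Sx_0|^2\,d\pi\leq\frac1n\qquad\hbox{whenever $\pi$ is $\eta$-optimal for $w$.}
\]
We have $|J_w-J_{w'}|\leq\|w-w'\|_\infty\sup_\Omega|x|$. For $w'$ close to $w$, a plan that is $\eta/2$-optimal for $w'$ is therefore $\eta$-optimal for $w$. Thus $U_n$ is open.

To see that $U_n$ is dense, take any $w$ and $t>0$, and put $\eta=t/(4n)$. By Proposition \ref{dense}, some $\pi_S$ is $\eta$-optimal for $w$. Under every plan both $x_1$ and $Sx_0$ have law $\mu$, so
\[
J_{w+tS}(\pi)=J_w(\pi)+t\int|x|^2\,d\mu-\frac t2D_S(\pi).
\]
If $\pi$ is $\eta$-optimal for $w+tS$, comparison with $\pi_S$ yields $\frac t2D_S(\pi)\leq J_w(\pi)-J_w(\pi_S)+\eta\leq2\eta$. Hence $w+tS\in U_n$, and this field is within $t\sup_\Omega|x|$ of $w$.

By Baire's theorem, $\bigcap_nU_n$ is a dense $G_\delta$. If $u_1$ lies in it and $\pi$ is optimal, then $x_1$ is a limit in $L^2(\pi)$ of Borel functions of $x_0$, and is therefore itself such a function. Lemma \ref{graph} applies. \hfill$\square$

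\medskip
\noindent\textbf{Proof of part 4.} Since $\psi$ is Lipschitz, $|\varphi(x')-\varphi(x)|\leq\lambda\big(|x'-x|+|u(x')-u(x)|\big)$. By (F3) and the absolute continuity of $\mu$, we may shrink $\Omega_0$ to a Borel set of full measure at each point of which $\varphi$ is also approximately differentiable. Let $(x,y)\in\Gamma\cap\Omega_0^N$. The function
\[
z\mapsto N\,Mh(z,y)=\sum_{i=1}^{N-1}\big(\langle u_i(z),x_i\rangle+\langle u_i(x_{N-i}),z\rangle\big)-\varphi(z)+\hbox{const}
\]
has a maximum at $z=x$, so the vector (\ref{twist}) equals $\nabla\varphi(x)$. By (T), $x_1$ is then determined by $x$. Every optimal plan is concentrated on $\Gamma\cap\Omega_0^N$, so under it the conditional law of $x_1$ given $x_0$ is a.e. a Dirac mass. Lemma \ref{graph} applies again, and the other assertions follow from part 3. \hfill$\square$

\section{Proof of Theorem \ref{counter}}

\noindent\textbf{1. Non-attainment for every $N$.} First let $d=1$ and $\Omega=(1-N,1)$, with $\mu$ uniform. Take $u=(g,0,\dots,0)$, where
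\[
g(s)=(1-|2s+1|)_+
\]
is the tent over $(-1,0)$. Since $g\geq0$,
\begin{equation}\label{young}
c(\x)=g(x_0)\,x_1\leq\tfrac12g(x_0)^2+\tfrac12(x_1)_+^2,\qquad\hbox{with equality if and only if }g(x_0)=(x_1)_+ .
\end{equation}
The right-hand side has integral $1/(3N)$ against every plan.

Let $s$ be uniformly distributed on $(-1,0)$, and consider the random cycle
\[
(x_0,\dots,x_{N-1})=\big(s,\ g(s),\ s-1,\ s-2,\ \dots,\ s-(N-2)\big),
\]
which is just $(s,g(s))$ when $N=2$. Its entries are uniformly distributed on the $N$ unit intervals that make up $\Omega$, one on each. Averaging its law over the $N$ shifts therefore gives a plan. Along the cycle, $g(x_k)=(x_{k+1})_+$ for every $k$ modulo $N$, both sides being zero when $k\neq0$. So this plan achieves equality in (\ref{young}), and $\MKs=1/(3N)$.

We also have $\MKc=1/(3N)$. This follows from Proposition \ref{dense}, or directly as follows. Cut $(0,1)$ into $n$ equal intervals. The preimage under $g$ of each consists of two intervals of half its length, which we translate onto its two halves. This defines a length preserving a.e. bijection $g_n:(-1,0)\to(0,1)$ with $|g_n-g|\leq1/n$. With $g_n$ in place of $g$, the cycles above are the orbits of an $N$-involution, whose value tends to $1/(3N)$.

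Suppose that some $S\in\SN$ attains this value. Then (\ref{young}) forces $Ss=g(s)$ for a.e. $s\in(-1,0)$, and hence $Ss=S(-1-s)$ for a.e. such $s$. Applying $S^{N-1}$ gives $s=-1-s$ a.e. on $(-1,0)$, which is absurd.

For $d>1$, take $u_1(s,\xi)=(g(s),\xi)$ on $(1-N,1)\times(0,1)^{d-1}$. Add the inequality $\langle\xi_0,\xi_1\rangle\leq\frac12|\xi_0|^2+\frac12|\xi_1|^2$ to (\ref{young}), and give all the points of a cycle the same $\xi$, uniformly distributed and independent of $s$. An optimal $S$ must then satisfy $S(s,\xi)=(g(s),\xi)$ for a.e. $(s,\xi)$ with $-1<s<0$, and the same contradiction follows.

\medskip
\noindent\textbf{2. A non-degenerate example.} Let $N=2$ and $\Omega=(-1,2)$, with $\mu$ uniform. Set
\[
u(x)=x,\ \ f(x)=x^2\quad\hbox{for }x\geq0,\qquad\qquad u(x)=-5x,\ \ f(x)=4x^2\quad\hbox{for }x<0.
\]
The symmetric function $D(x,y)=f(x)+f(y)-u(x)y-u(y)x$ is non-negative, since
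\[
D(x,y)=\begin{cases}(x-y)^2&\hbox{if }x,y\geq0,\\ (2x+y)^2&\hbox{if }x<0\leq y,\\ 4x^2+10xy+4y^2&\hbox{if }x,y<0.\end{cases}
\]
It vanishes on the segment $\{(x,-2x);\,-1<x<0\}$, on its mirror image in the diagonal, and on $\{(x,x);\,0<x<2\}$. Spreading mass $1/3$ uniformly on each of these three segments gives a plan with $\int D\,d\pi=0$.

Involutions make $\int D\,d\pi_S$ arbitrarily small: cut $(-1,0)$ into short intervals $J$, exchange each by a translation with the left half of $-2J$, and fix the remaining points. Since $\int c\,d\pi=\int f\,d\mu-\frac12\int D\,d\pi$, an optimal involution would satisfy $D(x,Sx)=0$ a.e. Then $Sx=-2x$ a.e. on $(-1,0)$, and so $Sy=-y/2$ a.e. on $(0,2)$. Such a map does not preserve $\mu$. This completes the proof of (a).

\medskip
\noindent\textbf{3. The condition on the diagonal.} This example is modelled on the maximal $3$-cyclically monotone operator that is not maximal monotone, found by Bartz, Bauschke, Borwein, Reich and Wang \cite{BB}. Let $N=3$ and $\Omega=\{|x|<2\}\subset\R^2$. Define a linear map by $Ae_1=e_1+\frac52e_2$ and $Ae_2=e_2-e_1$.

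Consider a non-constant triple $(a_0,a_1,a_2)$ in $F=\{\pm e_1,\pm e_2\}$. If it lies on one axis, then $\sum_k\langle Aa_k,a_{k+1}\rangle=-1$. Otherwise it is a shift of $(a,a,b)$ or of $(a,-a,b)$ with $b\perp a$, and this sum is $1\pm\frac32$ or $-1\pm\frac72$, respectively. In all cases $\sum_k\langle Aa_k,a_k-a_{k+1}\rangle\geq\frac12$.

Let $\mu$ be uniform on the union of the four discs $\{|x-a|<\varepsilon\}$, $a\in F$. Set $u_1(x)=Aa+x-a$ on the disc around $a$, $u_1=0$ elsewhere, and $u_2\equiv0$. For three points of these discs, the quantity
\[
Q(\x)=\sum_k\langle u_1(x_k),x_k-x_{k+1}\rangle
\]
equals $\frac12\sum_k|x_k-x_{k+1}|^2$ if they lie in the same disc, and is at least $\frac12-O(\varepsilon)$ otherwise. Since $\int Q\,d\pi=3\big(\int c\,d\pi_I-\int c\,d\pi\big)$, the only optimal plan for small $\varepsilon$ is $\pi_I$.

Suppose that $H$ is as in the first sentence of part 3 of Claim \ref{claim}, with $S=I$. Then $H(x,x_1,x_2)\geq\langle u_1(x),x_1-x\rangle$ for all $x_1,x_2$ and all $x$ in a set of full measure, which we may take symmetric about the origin. For $x,x'$ in this set,
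\[
H(0,x,x')\leq-H(x,x',0)-H(x',0,x)\leq\langle u_1(x),x-x'\rangle+\langle u_1(x'),x'\rangle .
\]
Choose $x$ near $e_1$ and $x'$ near $e_2$. The right-hand side is then $-\frac12+O(\varepsilon)$, and it is unchanged when $(x,x')$ is replaced by $(-x,-x')$. Convexity gives $H(0,0,0)<0$, a contradiction. This proves (b).

\medskip
\noindent\textbf{4. Uniqueness without the normalization.} For $N=2$ and $u(x)=x$, the vector (\ref{twist}) is $2x_1$, so the twist condition holds at every point. The function $H(x,y)=\langle x,y-x\rangle$ is concave-convex, vanishes on the diagonal, and satisfies $H(x,y)+H(y,x)=-|x-y|^2\leq0$. Yet $\nabla_yH(x,Sx)=u(x)$ for every $S$. This proves (c). \hfill$\square$

\begin{remark}
By part 3 of Theorem \ref{main}, the non-degenerate field of the second example cannot be written as $\nabla_yH(x,Sx)$ with $H$ concave-convex and antisymmetric and $S$ a measure preserving involution. It therefore also contradicts part 1 of \cite[Theorem 1.1]{GM1}.
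\end{remark}

\begin{remark}
The existence proof in \cite[Section 4]{GM2} perturbs an optimal Hamiltonian $H_\infty$ and differentiates $r\mapsto\ell_{H_\infty-rG}(x)$ at $r=0$. When $c(x,\cdot)-H_\infty(x,\cdot)$ has several maximizers in $\bar\Omega^{N-1}$, the right and left derivatives are the maximum and the minimum of $G(x,\cdot)$ over these maximizers. The appeal to Dini's theorem there presupposes that both derivatives equal the value of $G$ at one selected maximizer. This is the step that fails.
\end{remark}

\section{Appendix}

We prove here the differentiability used in section 4. The argument adapts the familiar proof that a monotone operator is single-valued almost everywhere.

\begin{proposition}\label{diff}
Let $S$ attain $\MKc$, and write $Tx=(Sx,\dots,S^{N-1}x)$. If $u$ is approximately differentiable a.e., or if $S$ is differentiable a.e., then $H$ is differentiable at $(x,Tx)$ for a.e. $x$.
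\end{proposition}

\begin{proof}
Let $\x=(x,y)\in\Gamma$, and choose any $p^k=(p^k_1,\dots,p^k_{N-1})\in\partial_yH(\sigma^k\x)$ for $1\leq k\leq N-1$. Since $MH\leq0$ and $MH(\x)=0$, we have for all $z\in\R^d$,
\[
H(z,y)\leq-\sum_{k=1}^{N-1}H(\sigma^k(z,y))\leq H(x,y)-\sum_{k=1}^{N-1}\langle p^k_{N-k},z-x\rangle .
\]
In other words,
\begin{equation}\label{transfer}
-\sum_{k=1}^{N-1}p^k_{N-k}\in\partial_xH(\x).
\end{equation}
The set $\Omega_1=\{x;\ S^Nx=x,\ (x,Tx)\in\Gamma\}$ is $S$-invariant and has full measure. By (\ref{contact}) and (\ref{transfer}), every $x\in\Omega_1$ satisfies
\[
u(x)\in\partial_yH(x,Tx)\qquad\hbox{and}\qquad v(x):=-\sum_{k=1}^{N-1}u_{N-k}(S^kx)\in\partial_xH(x,Tx).
\]
In view of (F2), it suffices to show that these two sets are singletons for a.e. $x$.

Let $x,x'\in\Omega_1$ and $a\in\partial_xH(x,Tx)$. Bound the quantity $H(x,Tx)+H(x',Tx')-H(x',Tx)-H(x,Tx')$ from below with the supergradients $a,v(x')$, and from above with the subgradients $u(x),u(x')$. This gives
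\begin{equation}\label{mono}
\langle v(x')-a,\,x'-x\rangle\leq\langle u(x')-u(x),\,Tx'-Tx\rangle .
\end{equation}
If $S$ is differentiable a.e., then so is $T$, by the chain rule and the invariance of $\mu$. By (F3), Lebesgue's density theorem and the absolute continuity of $\mu$, for a.e. $x$ there is thus a set $E\subset\Omega_1$ of density one at $x$ along which $u$, $v$ and $T$ are continuous at $x$, and one of $u$, $T$ is differentiable at $x$. Along $E$, the right-hand side of (\ref{mono}) is $o(|x'-x|)$. Since $E$ has density one, every unit vector $e$ is a limit of directions $(x'-x)/|x'-x|$ with $x'\to x$ in $E$. Hence $\langle v(x)-a,e\rangle\leq0$ for all $e$, and
\begin{equation}\label{single}
\partial_xH(x,Tx)=\{v(x)\}\qquad\hbox{for a.e. }x.
\end{equation}

Now let $x\in\Omega_1$ be such that (\ref{single}) holds at $Sx,\dots,S^{N-1}x$, as is the case for a.e. $x$. Take $p\in\partial_yH(x,Tx)$ and $1\leq i\leq N-1$. Apply (\ref{transfer}) at the point $(S^ix,TS^ix)$, with $p^{N-i}=p$ and with $p^k=u(S^{k+i}x)$ for $k\neq N-i$. We obtain
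\[
v(S^ix)+u_i(x)-p_i\in\partial_xH(S^ix,TS^ix)=\{v(S^ix)\}.
\]
Therefore $p=u(x)$, as required.
\end{proof}

\end{document}
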